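\documentclass[aps,prl,onecolumn,groupedaddress]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bad}{\mathbf{1}_{\rm bad}}

\begin{document}

\title{Vacancy crystals and logarithmic energy cusps in uniformly frustrated Josephson-junction arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the ground states of the uniformly frustrated $XY$ model near zero and full frustration, both for a homogeneous array and for rotating condensates in a harmonic trap. As the detuning $\delta$ tends to zero through rational or irrational values, the energy has a cusp $|\delta|\ln(1/|\delta|)$, whose coefficient and linear correction we derive. The missing or excess vortices are isolated unit defects that locally form a triangular crystal. The proof treats the full cosine interaction and assumes no periodicity. The linear term and the crystal use the recently announced universal optimality of the triangular lattice.
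\end{abstract}

\maketitle

A Josephson-junction array in a transverse magnetic field is one of the simplest systems in which two periodicities compete \cite{Teitel}. On the square lattice it is described by the uniformly frustrated $XY$ model (UFXYM)
\begin{equation}
H=-\sum_{\langle jj'\rangle}J_{jj'}\cos\varphi_{jj'},\qquad \varphi_{jj'}=\theta_j-\theta_{j'}+A_{jj'}, \label{H}
\end{equation}
where the $A_{jj'}$ sum to $2\pi f$ around each plaquette. With the bond phases reduced to $[-\pi,\pi]$, the vortex number of a plaquette is $f-\sum\varphi/2\pi$. For $J_{jj'}=1$ the ground-state energy per site, $e(f)$, is continuous \cite{Vallat}. At $f=1/2$ every plaquette can be minimized separately, and the vortices form a checkerboard \cite{Villain,Teitel}. Periodic patterns at other rational $f$ have been found from trial states and numerical searches \cite{Halsey,Straley}. Near $f=1/2$, numerical work points to a superlattice of vacancies in the checkerboard \cite{Kolahchi,Franz}, and isolated vacancies have now been imaged \cite{Li}.

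Bose-Einstein condensates in a rotating optical lattice \cite{Tung} offer a second realization. Kasamatsu \cite{Kasamatsu} showed that a harmonic trap leads to Eq.~(\ref{H}) with
\begin{equation}
J_{jj'}=\sqrt{P(j)P(j')},\qquad P(x)=\left(1-|x|^2/R^2\right)_+^{3/2}, \label{J}
\end{equation}
where $R$ is the cloud radius, and the lattice spacing and the central coupling are set to one. Simulated annealing of this model gave an energy curve with minima at simple fractions and, just below $f=1/2$, a checkerboard with dilute missing vortices. It did not determine the shape of the minima or the order of the vacancies.

The Coulomb-gas picture suggests a logarithmic cusp and a triangular crystal. However, that picture approximates the cosine, and a proof must also rule out domain walls, antivortices, and multiple charges. The closest rigorous results are of two kinds. In the continuum, Sandier and Serfaty derived the Coulomb energy of many vortices from Ginzburg-Landau theory \cite{SS}, and vortex crystallization has been obtained for rapidly rotating condensates without a lattice \cite{LLL}. On a lattice, vortex energies are known for a fixed finite number of vortices, in the ferromagnet \cite{ADGP} and in one chirality phase of the triangular antiferromagnet \cite{Bach}. We know of no comparable energy expansion or crystallization theorem for Eq.~(\ref{H}) at a nonzero density of defects.

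In this work, we prove both. Let $f_0=0$ or $1/2$, and put
\[
f=f_0+\delta,\qquad \ell=|\delta|^{-1/2},\qquad \Upsilon=\cos(\pi f_0/2).
\]
Let $E_R$ be the ground-state energy for the couplings (\ref{J}), and let $Z_R=\frac12\sum J_{jj'}$. Below, $C$ and $c$ denote positive constants independent of $\delta$ and of the system size.

{\it (I) Energy. As $\delta\to0$,
\begin{equation}
e(f_0+\delta)=-2\Upsilon+\Upsilon|\delta|\left[\frac{\pi}{2}\ln\frac1{|\delta|}+\gamma+w+o(1)\right]. \label{main}
\end{equation}
Here $\gamma=\gamma(f_0)$ is the finite core energy defined in Eq.~(\ref{gamma}), and $w=-\pi\ln[2\pi(3/4)^{1/4}|\eta_D(e^{i\pi/3})|^2]\approx-4.150$, with $\eta_D$ the Dedekind function. For every $f$,
\begin{equation}
|E_R/Z_R-e(f)|\le C/R, \label{trap}
\end{equation}
so Eq.~(\ref{main}) also holds in the trap when $R|\delta|\to\infty$.}

{\it (II) Vortex pattern. Take any trapped ground states with $\delta\to0$ and $R|\delta|\to\infty$. There is a set $X$ of $[1+o(1)]\pi R^2|\delta|$ points with the following property. For each fixed $k$, and for all but a fraction $o(1)$ of the points of $X$, within distance $k\ell$ of the point:

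(a) $X$ coincides, up to displacements $o(\ell)$, with a triangular lattice of density $|\delta|$;

(b) outside the discs of radius $\sqrt\ell$ about $X$, the vortices form a single checkerboard if $f_0=1/2$ and are absent if $f_0=0$. The total vortex number in each disc exceeds that of this background by ${\rm sgn}\,\delta$.

The same holds for a homogeneous $L\times L$ array with $L|\delta|\to\infty$, with $L^2$ in place of $\pi R^2$.}

We rely on one recent result, conjectured in Ref.~\cite{CK} and stated as a theorem in Ref.~\cite{OpenAI}. Let $G_s(x)=e^{-|x|^2/4s}/4\pi s$. For a periodic set $X=\{x_i\}$ with $|X|$ points per period, and the triangular lattice $\Lambda_X$ of the same density,
\begin{equation}
\Delta_s\equiv\frac1{|X|}\sum_{i\ne i'}G_s(x_i-x_{i'})-\sum_{y\in\Lambda_X\setminus0}G_s(y)\ge0\qquad(s>0), \label{UO}
\end{equation}
where $i$ runs over one period and $i'$ over the whole set. A separate proof of the Coulomb version, with local triangular order for point charges, has been announced in Ref.~\cite{MS}. Since these works are preprints, we note what depends on them. Equation (\ref{UO}) enters only the lower bound on the linear term and statement (II). Without it we still obtain Eq.~(\ref{trap}), and Eq.~(\ref{main}) with an error $O(|\delta|)$.

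First, we reduce the trapped array to a periodic one. Cutting and rejoining bonds shows that a homogeneous $L\times L$ square has ground-state energy $eL^2+O(L)$. Averaging its minimizers over translations and quarter turns, and taking a weak limit, gives a random configuration of the infinite lattice with $\langle\cos\varphi\rangle=-e/2$ on every bond. Used as a trial state, it yields $E_R\le eZ_R$. Now let $H_r$ be the energy, with unit couplings, of the bonds inside the disc of radius $r\le R$. Any configuration on this disc can be completed to a square by the random configuration, at a cost $O(R)$ along the circle. Hence $H_r\ge\pi r^2e-CR$. Since $P$ has slope $O(1/R)$,
\[
H-eZ_R=\int_0^R(H_r-\pi r^2e)\,|P'(r)|\,dr+O(R).
\]
This proves Eq.~(\ref{trap}). It also shows that a trapped ground state has, for each $\zeta\in(0,1)$, a radius $r\ge(1-\zeta)R$ with
\begin{equation}
H_r\le\pi r^2e+CR\zeta^{-3/2}. \label{disc}
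\end{equation}

A configuration on a square of even side $L$ can be made periodic by shifting $f$ by $O(L^{-2})$, so that $M=|\delta|L^2$ is an integer, and closing the boundary. The bond phases change by $O(1/L)$ and the energy by $O(L)$. We therefore study tori with $\delta\to0$ and $L|\delta|\to\infty$, for which this error is $o(M)$. The map $\varphi\to-\varphi$ reverses $\delta$ and exchanges excess and missing vortices, so we take $\delta>0$.

Next, we express the excess energy through a continuum field. Put $\alpha=\pi f_0/2$ and $h_p=\frac12\sum_{b\in p}(\Upsilon-\cos\varphi_b)$, with the bonds $b$ of the plaquette $p$ oriented counterclockwise. Then $H=-2\Upsilon L^2+\sum_ph_p$. At $\delta=0$ we have $h_p\ge0$, with equality only if the four phases all equal $\alpha$ or all equal $-\alpha$. For $f_0=1/2$ this follows from $\cos\varphi_1+\cos\varphi_2\le2|\cos x|$ and $\cos\varphi_3+\cos\varphi_4\le2|\sin x|$, where $2x=\varphi_1+\varphi_2$. The ground states are thus $\pm\varphi^0$, where $\varphi^0$ equals $\alpha$ and $-\alpha$ around alternate plaquettes.

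Call a plaquette {\it good} if its four phases lie within $1/50$ of $\sigma\alpha$ for some $\sigma=\pm1$, and {\it bad} otherwise. Let $n$ be the number of bad plaquettes. By compactness, $h_p\ge c$ on them when $\delta$ is small. Set $\xi_b=\sigma\alpha-\varphi_b$ on the bonds of good plaquettes, and $\xi_b=0$ on all other bonds. Good plaquettes that share a bond are close to the same ground state, so this is consistent. On a good plaquette $\sum\xi_b=-2\pi\delta$, and therefore
\begin{equation}
\frac{h_p-\pi\delta\sigma\sin\alpha}{\Upsilon}=\frac12\sum_{b\in p}\left[1-\cos\xi_b+\sigma\tan\alpha\,(\xi_b-\sin\xi_b)\right]\ge\frac12\sum_{b\in p}\left(\frac{\xi_b^2}{2}-|\xi_b|^3\right). \label{exp}
\end{equation}
The middle expression is $\frac14\sum\xi_b^2$ up to cubic terms. For $f_0=1/2$ adjacent good plaquettes have opposite $\sigma$, so a tiling by dominoes shows that the terms $\pi\delta\sigma\sin\alpha$ sum to $O(\delta n)$.

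Define a vector field $v$ by interpolating $\xi$ linearly across each plaquette, using the two horizontal bonds for $v_1$ and the two vertical bonds for $v_2$. Its tangential component is continuous across bonds, and
\[
{\rm curl}\,v=2\pi(\nu-\delta).
\]
The defect density $\nu$ so defined is constant on each plaquette and zero on good ones, with $|\nu|\le1$ and $\int\nu=M$. If the boundary of a region avoids the closed bad plaquettes, its charge $q=\int\nu$ is an integer. Indeed, each boundary curve can be deformed through good plaquettes into a lattice loop on which $\xi=\pm\varphi^0-\varphi$ with a fixed sign. Since $2\varphi^0$ sums to a multiple of $2\pi$ around any loop, the total circulation of $\xi$ agrees modulo $2\pi$ with that of $\varphi^0-\varphi$, which is $-2\pi\delta$ times the enclosed area.

The function $x^2/2-|x|^3$ is convex on $[-1/50,1/50]$. By Jensen's inequality, the left side of Eq.~(\ref{exp}) is then the integral over $p$ of a density $\E\ge|v|^2/2-|v|^3$. On bad plaquettes we set $\E=h_p/\Upsilon$. Thus
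\begin{equation}
H=-2\Upsilon L^2+\Upsilon\int\E+O(\delta n). \label{HE}
\end{equation}
There are constants $c,z_0>0$ such that, at every point and for every vector $z$ with $|z|\le z_0$,
\begin{equation}
\E\ge v\cdot z-\tfrac12|z|^2-4|z|^3+c\left(|v-z|^2+\bad\right). \label{point}
\end{equation}
On good plaquettes this follows from $|v|^3\le4|z|^3+4|v-z|^3$ and $|v|\le\sqrt2/50$. On bad ones it follows from the positive lower bound on $h_p$. In particular, $\E\ge0$.

We now define the core energy, following Refs.~\cite{BBH,ADGP}. Place the origin at the center of a plaquette on which $\varphi^0=\alpha$. Let $u(x)=(-x_2,x_1)/|x|^2$ and $\xi^*_b=\int_bu\cdot dx$. Then $\varphi^*=\varphi^0-\xi^*$ is a configuration at frustration $f_0$ with one defect. Let $I(r)$ be the minimum of $\Upsilon^{-1}\sum_{|p|\le r}h_p$ over the configurations obtained from $\varphi^*$ by changing $\theta_j$ for $|j|\le r-2$. By Eq.~(\ref{exp}), the plaquettes of $\varphi^*$ with $r<|p|\le r'$ contribute $\pi\ln(r'/r)+O(1/r)$. Hence $I(r')\le I(r)+\pi\ln(r'/r)+C/r$, and
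\begin{equation}
\gamma=\lim_{r\to\infty}\,[I(r)-\pi\ln r] \label{gamma}
\end{equation}
exists in $[-\infty,\infty)$. We shall see that it is finite.

This cell problem is stable in the following sense. Suppose that a configuration at frustration $f_0+\delta$ equals $\varphi^0-\xi$ on the ring $r\le|p|\le2r$, and that
\[
\beta=\Big[\sum_{\rm ring}(\xi_b-\xi_b^*)^2\Big]^{1/2}+\frac1r+\delta r^3
\]
is small. Then
\begin{equation}
\Upsilon^{-1}\sum_{|p|\le2r}h_p\ge I(2r)-C\beta, \label{core}
\end{equation}
and a change of $\theta$ inside the disc brings the left side below $I(r)+\pi\ln2+C\beta$.

To see this, remove the extra flux in the symmetric gauge. This changes each $\varphi_b$ by $O(\delta r)$ and the sum by $O(\delta r^3)$. The configuration now differs from $\varphi^*$ by the gradient of site phases $\vartheta_j$. On the ring this gradient has norm $O(\beta)$. Its circulation around each plaquette, and around some loop enclosing the origin, is a small multiple of $2\pi$ and hence zero. So $\vartheta$ is a single-valued real function on the ring. After its mean is subtracted, the Poincar\'e inequality gives $\sum\vartheta_j^2\le Cr^2\beta^2$. Multiply $\vartheta$ on the ring by a cutoff of slope $O(1/r)$ that equals one near one edge and zero near the other. The ring contributes $\pi\ln2+O(\beta)$ both before and after this step. A cutoff vanishing at the outer edge gives a competitor for $I(2r)$. One vanishing at the inner edge allows us to insert the minimizer for $I(r)$.

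The upper bound in Eq.~(\ref{main}) follows at once. For the triangular lattice $\Lambda$ of unit density, let
\begin{equation}
\Phi(x)=2\pi\int_0^\infty\Big[\sum_{y\in\Lambda}G_s(x-y)-1\Big]ds=-\ln|x|+\frac w\pi+o(1)\qquad(x\to0). \label{Phi}
\end{equation}
This is the zero-mean Coulomb potential of $\Lambda$, and Kronecker's limit formula gives the stated value of $w$ \cite{SS}. Take $g=(\partial_2,-\partial_1)[\Phi(x/\ell)]$, shifted so that no singularity lies on a bond. The configuration $\varphi_b=\varphi_b^0-\int_bg\cdot dx$ has frustration $f_0+\delta$. At distance $d$ from the nearest singularity we have $|g|\le C/d$, $|\nabla g|\le C/d^2$, and $g=u+O(1/\ell)$, with $u$ centered at that singularity. Insert the optimal core near each singularity, with $r=\ell^{1/4}$, so that $\beta\to0$. By Eq.~(\ref{exp}) and Green's formula, the remaining energy per defect, in units of $\Upsilon$, is $\frac12\int|g|^2+o(1)=\pi\ln(\ell/2r)+w+o(1)$. Therefore
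\begin{equation}
e(f)\le-2\Upsilon+\Upsilon\delta\left[\pi\ln\ell+I(r)-\pi\ln r+w+o(1)\right]. \label{upper}
\end{equation}

For the lower bound we use a variant of the vortex-ball construction \cite{Sandier,Jerrard}. We grow unions of discs instead of single balls, much as in Ref.~\cite{GW}. This keeps the enclosed background flux small however large the system is. At time $t=1$, draw a closed disc of radius one about the center of each bad plaquette, and call the connected components of the union {\it clusters}. Each cluster has a charge $q$ and a size $\rho$, which is initially its number of discs. A cluster is {\it active} when $\rho\le tq$. For an active cluster, $\rho$ and the radii of all its discs increase at unit rate. The other clusters stand still. Clusters that touch merge, and their $q$ and $\rho$ add. An active cluster has $q\ge1$, so it stays active until it merges, and no radius exceeds $t$.

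The perimeter of a growing cluster increases at a rate of at most $2\pi$ \cite{Nagy}. Indeed, this rate is the total angle of the boundary arcs minus $\sum2\tan(\chi/2)$, where $\chi$ runs over the turning angles at the concave corners. Since $2\tan(\chi/2)\ge\chi$, the Gauss-Bonnet theorem bounds it by $2\pi$ times the Euler characteristic, which is at most one. Consequently every cluster satisfies
\[
\text{perimeter}\le2\pi\rho,\qquad \text{area}\le2\pi t\rho,\qquad \text{diameter}\le2\rho.
\]

Fix a large constant $t_0\ge100$, and let $\bar t=\max(t,t_0)$ and $t\le\ell/10$. On the boundary of an active cluster $\Gamma$, apply Eq.~(\ref{point}) with $z$ equal to the unit tangent divided by $\bar t$. For later use we weaken its coefficient $4$ to $16$. The circulation of $v$ is $2\pi(q-\delta|\Gamma|)$, so
\begin{equation}
\oint_{\partial\Gamma}\E\ge q\lambda(\bar t)+\frac{\pi(\bar tq-\rho)}{\bar t^{\,2}},\qquad \lambda(t)=\frac\pi t-\frac{32\pi}{t^2}-4\pi^2\delta t. \label{rate}
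\end{equation}
On $[t_0,\ell/10]$ we have $\lambda>0$ and $-\lambda'\ge t^{-2}$.

Let $\mathcal U$ be any union of clusters at a time $T\in[t_0,\ell/10]$, with total charge $q_{\mathcal U}$ and $n_{\mathcal U}$ bad plaquettes. Summing over the clusters at time $t\le T$ that lie in $\mathcal U$, define
\[
S(t)=\sum\max(\rho,tq),\qquad m(t)=\frac{S(t)}t-q_{\mathcal U},\qquad U(t)=\sum(tq-\rho)_+.
\]
Between mergers, $S'$ equals the total active charge, and at mergers $S$ can only decrease. It follows that $m$ is nonnegative and nonincreasing. The total negative charge is at most $m$, and $S(1)=n_{\mathcal U}$. The initial discs contain energy at least $cn_{\mathcal U}$. Integrating Eq.~(\ref{rate}) over the swept area, and then integrating $\int\lambda(\bar t)\,dS$ by parts, we find
\[
\int_{\mathcal U}\E\ge[c-\lambda(t_0)]\,n_{\mathcal U}+\lambda(T)S(T)+\int_{t_0}^T\left(-\lambda'S+\frac{\pi U}{t^2}\right)dt.
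\]
Choose $t_0$ so that $\pi/t_0\le c/2$, and insert $S=t(q_{\mathcal U}+m)$. For $q_{\mathcal U}\ge0$ this gives
\begin{equation}
\int_{\mathcal U}\E\ge q_{\mathcal U}(\pi\ln T-C)+\frac c2n_{\mathcal U}+\int_{t_0}^T\left(m+\frac Ut\right)\frac{dt}t. \label{growth}
\end{equation}
For the union of all clusters, $q_{\mathcal U}=M$. Equations (\ref{HE}), (\ref{upper}), and (\ref{growth}) with $T=\ell/10$ now prove that $\gamma$ is finite and that Eq.~(\ref{main}) holds with error $O(\delta)$.

To obtain the linear term, we first locate the defects. We may assume $\int\E\le M(\pi\ln\ell+C)$, since otherwise there is nothing to prove. For the whole system, Eq.~(\ref{growth}) gives
\begin{equation}
n+\int_{t_0}^{\ell/10}\left(m+\frac Ut\right)\frac{dt}t\le CM. \label{slack}
\end{equation}
Put $t_*=\ln\ell$. Since $m$ is nonincreasing, $m(t_*)=o(M)$.

Let $Q(t)$ be the total charge of the clusters with $q\ge2$. The sum $\sum\rho$ is at most $t(M+m)$. It grows at a rate equal to the number of active clusters, which is at most $M+m-Q/2$. Hence
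\[
U(2t)\ge2tM-\sum\rho(2t)\ge\frac12\int_t^{2t}Q\,dt'-2t\,m(t).
\]
Dividing by $t^2$, integrating, and using Eq.~(\ref{slack}), we obtain $\int_{2t_0}^{\ell/20}Q\,dt/t\le CM$. Fix $0<\epsilon<1/60$. Because $\int_0 d\eta/[\eta\ln(1/\eta)]$ diverges, there is an $\eta\in[\eta_\epsilon,\epsilon]$ with
\begin{equation}
Q(3\eta\ell)\ln(1/\eta)\le\epsilon M, \label{eta}
\end{equation}
where $\eta_\epsilon>0$ is independent of $\delta$ and $L$. We stop the growth at $T=3\eta\ell$.

Call a cluster at time $T$ {\it clean} if $q=1$ and its own function $S$ satisfies $S(t_*)\le3t_*/2$. At most $2m(t_*)$ clusters of unit charge fail this test. At time $t_*$, a clean cluster consisted of one piece of unit charge and diameter at most $3t_*$, together with neutral pieces of total size at most $t_*/2$. Let $x_i$ be the center of a bad plaquette in the charged piece, and let $X=\{x_i\}$. Then
\begin{equation}
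M-Q(T)-o(M)\le|X|\le M+o(M). \label{count}
\end{equation}

After time $t_*$, the nonnegative quantity $S-t$ of a clean cluster never increases, and it decreases at unit rate whenever the charged piece is inactive. That piece is therefore inactive for a total time of at most $t_*/2$. So the clean cluster contains the disc $B(x_i,2\eta\ell)$, and these discs are disjoint from one another and from all other clusters. For $3t_*<r\le\eta\ell$, the charge in $B(x_i,r)$ is one unless the circle meets a neutral piece. This happens on a set of radii of measure at most $t_*$, and the charge is then wrong by at most $t_*/2$. Thus
\begin{equation}
\int_{t_*^3}^{\eta\ell}\Big|\int_{B(x_i,r)}\nu-1\Big|\frac{dr}r\le\frac1{t_*}. \label{unit}
\end{equation}

We now separate the interaction of the defects from their self-energy by smearing them on circles \cite{LN} and using the heat kernel \cite{PS}. Fix $\tau\ge1$, let $\omega$ be the uniform probability measure on the circle of radius $\eta$, and define
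\[
F=2\pi\int_0^\tau G_s\,ds,\qquad \psi(x)=\sum_i(\omega*F)\Big(\frac{x-x_i}\ell\Big),\qquad g=(\partial_2,-\partial_1)\psi,
\]
where the sum includes the periodic images. The points are separated by $4\eta\ell$, so $0\le\psi\le K$ and $|g|\le K/\ell$, with $K$ depending only on $\epsilon$ and $\tau$. Since $\nabla^2F=2\pi G_\tau$ away from the origin, ${\rm curl}\,g=-\nabla^2\psi\le0$ off the circles $|x-x_i|=\eta\ell$. Put
\[
\E_g=\E-v\cdot g+\tfrac12|g|^2+16|g|^3.
\]
Applying Eq.~(\ref{point}) to $z+g$ shows that $\E_g$ and $v-g$ obey the same inequality for $|z|\le z_0/2$, with $16$ in place of $4$. Integration by parts gives
\begin{equation}
\int\E=\int\E_g+2\pi\int\psi(\nu-\delta)-\frac12\int|\nabla\psi|^2-o(M). \label{split}
\end{equation}
Here and below, $o(\cdot)$ refers to $\delta\to0$ at fixed $\epsilon$ and $\tau$.

Consider the first term. The clusters that are not clean avoid the circles, so subtracting $g$ can only increase the circulation around their pieces. Equation (\ref{growth}) therefore holds for $\E_g$ on their union, whose charge is $M-|X|$. If this charge is negative, we use only $\E_g\ge c\bad$ there. Around a point $x_i$ we take $z=u(x-x_i)$. By Eq.~(\ref{unit}), any ring $t_*^3\le r_1<|x-x_i|<r_2\le\eta\ell$ satisfies
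\begin{equation}
\int_{\rm ring}\E_g\ge\pi\ln\frac{r_2}{r_1}-\pi^2\eta^2-o(1)+c\int_{\rm ring}\left(|v-g-z|^2+\bad\right). \label{ring}
\end{equation}

There are two cases. Suppose first that the last integral, taken from $t_*^3$ to $\ell^{1/4}$, exceeds $\sqrt{\ln\ell}$. It then outweighs $\pi\ln t_*^3+\gamma$, and we use only $\E_g\ge0$ closer to $x_i$. Otherwise, this range contains at least $c\ln\ell$ disjoint rings with $r_2=4r_1$, and on one of them the integral is $o(1)$. That ring contains no whole bad plaquette, so its plaquettes are close to a single ground state. Center the cell problem at a plaquette within distance one of $x_i$ on which this ground state equals $\alpha$, and take $r=3r_1/2$. Since $|g|\le K/\ell$ and $r\le\ell^{1/4}$, we have $\beta=o(1)$, and $\E_g$ and $\E$ have the same integral over $B(x_i,2r)$ up to $o(1)$. Equation (\ref{core}) bounds this integral below by $\pi\ln2r+\gamma-o(1)$, and Eq.~(\ref{ring}) continues the bound to radius $\eta\ell$.

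In both cases we keep the contribution of the $n'$ bad plaquettes that lie farther than $2\ell^{1/4}$ from $X$. Summing over all clusters, we obtain
\begin{equation}
\int\E_g\ge|X|\left[\pi\ln(\eta\ell)+\gamma-\pi^2\eta^2\right]+(M-|X|)_+\left[\pi\ln(\eta\ell)-C\right]+\frac c2n'-o(M). \label{near}
\end{equation}

For the second term of Eq.~(\ref{split}), we claim that
\begin{equation}
\int\psi\nu\ge\sum_i\psi(x_i)-o(M). \label{flat}
\end{equation}
Lay a periodic square grid of mesh $b\simeq\sqrt\ell$ on the torus with a uniformly random offset. Call a cell {\it cut} if its boundary meets a cluster of time $t_*$. Those clusters consist of $n\le CM$ discs of radius at most $t_*$, so the mean number of cut cells is at most $CMt_*/b$. The mean of $\int|v|^2$ along the grid lines is $(2/b)\int|v|^2\le CM(\ln\ell)/b$. Fix an offset for which both quantities are at most three times their means.

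The charge of a cut cell is at most $\delta b^2+\oint|v|/2\pi$ in modulus. By the Cauchy-Schwarz inequality, these moduli sum to at most $CM(t_*\ln\ell/b)^{1/2}=o(M)$. The cut cells also contain only $o(M)$ points of $X$. In an uncut cell, the charge is at least the number of points of $X$ minus the negative charge of its clusters, and the total negative charge is at most $m(t_*)=o(M)$. Finally, $0\le\psi\le K$, $\psi$ varies by $O(Kb/\ell)$ in a cell, and $\int|\nu|\le CM$. This proves Eq.~(\ref{flat}).

The remaining terms are explicit. Measuring lengths in units of $\ell$, we have
\[
2\pi\sum_i\psi(x_i)-2\pi\int\psi-\frac12\int|\nabla\psi|^2=\sum_{i,i'}Y(x_i-x_{i'})-|X|\int V,
\]
where
\[
V=2\pi^2\int_0^{2\tau}G_s\,ds,\qquad Y=\omega*\omega*V-2\pi(\omega*\omega*F-\omega*F).
\]
Let $V_0=\lim_{x\to0}[V(x)+\pi\ln|x|]$. Newton's theorem gives $Y(0)=\pi\ln(1/\eta)+V_0+O(\eta^2)$. For $|x|>2\eta$, the subharmonicity of $V$ gives $\omega*\omega*V\ge V$, while
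\[
\omega*\omega*F-\omega*F\le\frac{\pi\eta^2}2\sup_{B(x,2\eta)}G_\tau\le C\eta^2V(x).
\]
The last step uses $\sup_{B(x,2\eta)}G_\tau\le CG_s(x)$ for $3\tau/2\le s\le2\tau$. Thus $Y\ge(1-C\eta^2)V$ for distinct points.

We now apply Eq.~(\ref{UO}) to each Gaussian in $V$. The density of $X$ is $|X|/M=1+O(\epsilon)+o(1)$, so replacing $\Lambda_X$ by $\Lambda$ costs at most $C_\tau\epsilon+o(1)$ per point. By Eq.~(\ref{Phi}),
\[
V_0+\sum_{y\in\Lambda\setminus0}V(y)-\int V=w-R_\tau,\qquad R_\tau=2\pi^2\int_{2\tau}^\infty\Big[\sum_{y\in\Lambda}G_s(y)-1\Big]ds,
\]
and $R_\tau\to0$ as $\tau\to\infty$ by Poisson summation. When we add Eq.~(\ref{near}), the terms in $\ln\eta$ cancel for each point of $X$. The remaining charge loses $(M-|X|)_+[\pi\ln(1/\eta)+C_\tau]$, which is at most $C_\tau\epsilon M+o(M)$ by Eqs.~(\ref{eta}) and (\ref{count}). The result is
\begin{equation}
\frac1M\int\E\ge\pi\ln\ell+\gamma+w+c\left(\frac{n'}M+\int_0^{2\tau}\Delta_s\,ds\right)-R_\tau-C_\tau\epsilon-o(1). \label{lower}
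\end{equation}
Letting $\delta\to0$, then $\epsilon\to0$, and then $\tau\to\infty$ gives a lower bound that matches Eq.~(\ref{upper}). This completes the proof of (I).

The vortex pattern follows from the terms kept in Eq.~(\ref{lower}). Consider torus configurations whose energy is within $o(M)$ of the minimum, and let $\epsilon\to0$ and $\tau\to\infty$ sufficiently slowly. Then $|X|/M\to1$, $n'=o(M)$, and $\Delta_s\to0$ in $L^1$ on bounded intervals. Now $|X|^{-1}\sum_{i\ne i'}e^{-|x_i-x_{i'}|^2/4s}$ is monotone in $s$, so it converges at every $s$ to the corresponding sum for $\Lambda$. By the continuity theorem for Laplace transforms \cite{Feller}, the distribution of pair distances per point converges to that of $\Lambda$.

Let $d_0$ be the spacing of $\Lambda$, and fix a small $\zeta>0$. There are $[6+o(1)]M$ ordered pairs in the shell of distances $(1\pm\zeta)d_0$, and only $o(M)$ other pairs within $3d_0/2$. Call a point {\it crowded} if it has a neighbor closer than $(1-\zeta)d_0$. Only $o(M)$ pairs in the shell involve a crowded point. To check this, divide the torus into cells of diameter about $d_0/2$. Each cell holds at most one uncrowded point, and the squares of the numbers of crowded points in the cells sum to $o(M)$.

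An uncrowded point has at most six uncrowded neighbors in the shell, because they subtend angles of at least $\pi/3-C\zeta$. The average number is $6-o(1)$. Hence all but $o(M)$ points are {\it perfect}: they have exactly six neighbors within $3d_0/2$, forming a regular hexagon up to $O(\zeta)$. Perfect points are separated, so each imperfect point, and each of the $n'$ bad plaquettes, lies within distance $k+2$ of boundedly many of them. Around all but $o(M)$ points, the hexagons therefore fit together into a triangular patch of radius $k$, and every plaquette outside the cores is good. Letting $\zeta\to0$ slowly proves (a).

The good region in such a patch is connected, so it is close to one of $\pm\varphi^0$ and has the same vortex numbers. Each core has unit charge by Eq.~(\ref{unit}). Summing $\xi=\pm\varphi^0-\varphi$ around the core shows that this charge is its excess vortex number, which proves (b). The Voronoi cells of the perfect points have area $[1+o(1)]\ell^2$ in lattice units and cover all but a fraction $o(1)$ of the torus. So $X$ has uniform density $\delta$ on macroscopic scales.

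For a trapped ground state, choose the disc of Eq.~(\ref{disc}) with $\zeta\to0$ so slowly that $R\zeta^{-3/2}=o(\delta R^2)$. Complete it to a torus of side $L=2R+O(1)$ as described above. The resulting energy is within $o(M)$ of the minimum. The shift of the bond phases by $O(1/L)$ changes neither the vortex numbers of good plaquettes nor the totals that they enclose. Restricting $X$ to the disc proves (II), and the homogeneous square is treated in the same way.

In conclusion, we have shown that $f=0$ and $f=1/2$ are strict local minima of the ground-state energy of the UFXYM, with infinite one-sided slopes. At full frustration the cusp is $(\pi/2\sqrt2)|\delta|\ln(1/|\delta|)$. Given Eq.~(\ref{UO}), we also obtained the linear term and proved that the missing vortices seen in Ref.~\cite{Kasamatsu} form a locally triangular crystal, whose density is uniform despite the nonuniform coupling. These results are asymptotic. They give no numerical width for the crystal regime, no long-range orientational order, and no control of clouds with $R|\delta|\lesssim1$. A natural next case is $f=1/3$, where the stiffness is anisotropic and experiments find domain walls upon doping \cite{Li}.

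\end{document}
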